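\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\ind}{\operatorname{ind}}

\theoremstyle{plain}
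\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Commuting Toeplitz operators and coisotropic actions]{Commuting Toeplitz Operators and Coisotropic Actions on Bounded Symmetric Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be an arbitrary closed subgroup of the simple Lie group associated to an irreducible bounded symmetric domain. We prove that the Toeplitz operators with $H$-invariant symbols commute on a given weighted Bergman space if and only if the corresponding holomorphic discrete series representation is multiplicity-free over $H$, and that this happens if and only if the generic $H$-orbits are coisotropic. In particular, commutativity for one weight implies commutativity for all weights, and it depends only on the Lie algebra of $H$. The subgroup is not assumed to be compact, connected, reductive, unimodular or of type I.
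\end{abstract}

\maketitle

\section{Introduction}
Toeplitz operators on the weighted Bergman spaces of a bounded symmetric domain $D=G/K$ rarely commute. Large commuting families do appear when the symbols are required to be invariant under a suitable subgroup $H$ of $G$. This was first understood on the unit disk and the unit ball, for maximal Abelian subgroups (see \cite{GQV,QV}). It leads to the problem of deciding which subgroups have this property, and for which weights.

Dawson, \'Olafsson and Quiroga-Barranco \cite{DOQ} related this problem to the holomorphic discrete series $\pi_\lambda$ carried by the Bergman spaces. They proved that the Toeplitz operators with $H$-invariant symbols commute if $\pi_\lambda$ is multiplicity-free over $H$, and they proved the converse for compact $H$. The converse comes from the density of those operators in the commutant of $H$, which extends a theorem of Engli\v{s} \cite{Englis}. Analogous results for compact groups were later obtained in other settings \cite{Bdarneh,BO,DH}. For lattices, the invariant Toeplitz operators generate the commutant by the work of R\u{a}dulescu \cite{Radulescu} and Yang \cite{Yang}. Dewage \cite{Dewage} studies the different question of norm density in $H$-invariant Toeplitz algebras.

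On the other hand, multiplicity-freeness is expected to reflect the symplectic geometry of the orbits. For compact connected groups it is equivalent to the generic orbits being coisotropic \cite{GS,HW}. For noncompact groups the results known to us are partial. Visible actions give a sufficient condition, which requires an anti-holomorphic symmetry \cite{FT,Kobayashi,Tanaka}. For reductive subgroups, Kitagawa \cite{Kitagawa} characterized the boundedness of multiplicities by a coisotropy condition on a nilpotent orbit. Closest to our results, Arashi \cite{Arashi} proved that multiplicity-freeness of the weightless Bergman space is equivalent to coisotropy for a family of two-step nilpotent groups acting on quasi-symmetric Siegel domains.

The main goal of this work is to solve the problem for all closed subgroups and all weights. Theorem~\ref{thm:main} states that the following are equivalent for any closed $H\subset G$: the Toeplitz operators with $H$-invariant symbols commute for one weight; they commute for every weight; $\pi_\lambda$ is multiplicity-free over $H$ for one weight; it is so for every weight; the action of $H$ on $D$ is coisotropic. Thus an operator theoretic question is reduced to linear algebra in the tangent space at a generic point.

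The proof has three main parts. First, Theorem~\ref{thm:density} extends the density theorem of \cite{DOQ} to every closed subgroup. Second, Theorem~\ref{thm:weight} shows that multiplicity-freeness does not depend on the weight. Here we use that a change of weight deforms the product of operators by a bounded cocycle. This observation is due to R\u{a}dulescu \cite{Radulescu} for Fuchsian groups, and we combine it with the Singer--Wermer theorem on derivations. Third, Theorem~\ref{thm:coisotropic} proves that coisotropic actions have multiplicity-free restrictions, on the whole Wallach set. We first obtain commutativity to all orders in $1/\lambda$, using Berezin's calculus \cite{Berezin,CGR} and a quantum moment map in the sense of \cite{Xu}, and then show that the resulting series determines the commutator. An analogous passage from Poisson commutativity to commutativity, for Riemannian homogeneous spaces, is a theorem of Rybnikov \cite{Rybnikov}. The remaining implication is the semiclassical argument used for the disk in \cite{GQV}.

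Several criteria follow at once. Every action of cohomogeneity one yields commuting Toeplitz operators, and no discrete group does. A reductive algebraic subgroup yields them exactly when its complexification acts spherically on the compact dual of $D$. We also observe that the range of weights in the equivalence cannot be extended to its endpoint.

Section~\ref{sec:prelim} fixes the notation. Sections~\ref{sec:density} and~\ref{sec:weight} prove the density theorem and the independence of the weight. Sections~\ref{sec:moment} and~\ref{sec:coisotropic} treat coisotropic actions, and Section~\ref{sec:main} contains the main theorem and its consequences.

\section{Bergman spaces and covariant symbols}\label{sec:prelim}
As in \cite{DOQ}, $G$ is a connected noncompact simple Lie group of Hermitian type contained in its simply connected complexification $G^\C$. We write $\widetilde G$ for its universal cover and $D=G/K\subset\fp_+$ for the Harish-Chandra realization. Let $n$, $r$, $a$ and $p$ be the complex dimension, the rank, the characteristic multiplicity and the genus of $D$. We refer to \cite{FK} for the facts recalled below.

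The Jordan triple determinant $\Delta(z,w)$ is a polynomial in $z$ and $\overline w$, of degree $r$ in each. It has no zeros on $D\times D$, and it satisfies $\Delta(z,0)=1$ and $\Delta(w,z)=\overline{\Delta(z,w)}$. We take the branch of $\log\Delta$ that vanishes at $(0,0)$. If $j(g,z)$ is the complex Jacobian of $g\in\widetilde G$, then
\begin{equation}\label{eq:transf}
\log\Delta(gz,gw)=\log\Delta(z,w)+\tfrac1p\big(\log j(g,z)+\overline{\log j(g,w)}\big).
\end{equation}
The measure $d\iota=\Delta(z,z)^{-p}dz$ is $G$-invariant.

The kernel $k_\lambda=\Delta^{-\lambda}$ is positive semidefinite exactly for $\lambda$ in the \textbf{Wallach set}
\[
\cW=\{0,\tfrac a2,\dots,(r-1)\tfrac a2\}\cup\big((r-1)\tfrac a2,\infty\big).
\]
For such $\lambda$ let $\cH_\lambda$ be the corresponding Hilbert space of holomorphic functions, and put $k_w=k_\lambda(\cdot,w)$ and $e_w=k_w/\|k_w\|$. Note that $k_0=1$. The formula
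\[
(\pi_\lambda(g)f)(z)=j(g^{-1},z)^{\lambda/p}f(g^{-1}z)
\]
defines an irreducible unitary representation of $\widetilde G$ on $\cH_\lambda$, and $\pi_\lambda(g)e_w\in\T e_{gw}$. The vectors $k_w$ are smooth.

The polynomials on $\fp_+$ decompose under $K$ as $\bigoplus\cP_\bm$, over the partitions $\bm=(m_1\geq\dots\geq m_r\geq0)$, with $\cP_\bm$ homogeneous of degree $|\bm|=\sum m_i$. For power series $f,f'$ let $(f|f')_\bm$ be the Fischer inner product of their $\cP_\bm$-components. The elements of $\cH_\lambda$ have components only where $(\lambda)_\bm\neq0$, and
\begin{equation}\label{eq:FK}
\langle f,f'\rangle_\lambda=\sum_{(\lambda)_\bm\neq0}\frac{(f|f')_\bm}{(\lambda)_\bm},\qquad
(\lambda)_\bm=\prod_{i=1}^r\prod_{l=1}^{m_i}\Big(\lambda-(i-1)\frac a2+l-1\Big).
\end{equation}
If $\lambda\in\cW$ and $(\lambda)_\bm\neq0$, then all the factors of $(\lambda)_\bm$ are positive.

The integral $c_\lambda^{-1}=\int_D\Delta(z,z)^{\lambda-p}dz$ is finite exactly for $\lambda>p-1$. In this range $\cH_\lambda$ is the \textbf{weighted Bergman space} of holomorphic functions in $L^2(D,\mu_\lambda)$, where $d\mu_\lambda=c_\lambda\Delta(z,z)^\lambda d\iota$. If $B_\lambda$ is the orthogonal projection onto $\cH_\lambda$, the \textbf{Toeplitz operator} with symbol $\varphi\in L^\infty(D)$ is $T^{(\lambda)}_\varphi f=B_\lambda(\varphi f)$. Equivalently,
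\begin{equation}\label{eq:toeplitz}
\langle T^{(\lambda)}_\varphi f,f'\rangle=c_\lambda\int_D\varphi(z)\langle f,e_z\rangle\langle e_z,f'\rangle\,d\iota(z).
\end{equation}
In particular, $\pi_\lambda(g)T^{(\lambda)}_\varphi\pi_\lambda(g)^{-1}=T^{(\lambda)}_{\varphi\circ g^{-1}}$.

From now on $H$ is a closed subgroup of $G$, with Lie algebra $\fh$ and inverse image $\widetilde H\subset\widetilde G$. It acts properly on $D$. We denote by $\cA^H$ the space of $H$-invariant elements of $L^\infty(D)$ and by $\cT^{(\lambda)}(\cA^H)$ the $C^*$-algebra generated by their Toeplitz operators. This algebra is contained in the commutant
\[
\cM_\lambda=\End_{\widetilde H}(\cH_\lambda).
\]
We call $\pi_\lambda|_{\widetilde H}$ \textbf{multiplicity-free} if $\cM_\lambda$ is commutative. For groups of type I this agrees with the definition through direct integrals.

The \textbf{covariant symbol} of an operator $S$ on $\cH_\lambda$ is
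\[
\widetilde S(z,w)=\frac{\langle Sk_w,k_z\rangle}{k_\lambda(z,w)}.
\]
It is holomorphic in $z$ and anti-holomorphic in $w$. Hence a bounded operator is determined by the values $\widetilde S(z,z)$ on any nonempty open set. We have $S1=\widetilde S(\cdot,0)$, and the symbol of $S^*$ is $\widetilde S^{\,*}$, where we write $u^*(z,w)=\overline{u(w,z)}$. The symbol of $\pi_\lambda(g)^{-1}S\pi_\lambda(g)$ is $\widetilde S(gz,gw)$. Thus a bounded $S$ belongs to $\cM_\lambda$ if and only if $\widetilde S$ is $H$-invariant.

\begin{lemma}\label{lem:raise}
Let $\lambda_0\in\cW$ and $S\in\cM_{\lambda_0}$. For every $\lambda>\lambda_0+p-1$ there is $S_\lambda\in\cM_\lambda$ with the same covariant symbol as $S$.
\end{lemma}
\begin{proof}
Since $k_\lambda=k_{\lambda_0}k_{\lambda-\lambda_0}$, the assignment $k_w\mapsto k_w\otimes k_w$ defines an isometry $V:\cH_\lambda\to\cH_{\lambda_0}\otimes\cH_{\lambda-\lambda_0}$. The operator $S_\lambda=V^*(S\otimes I)V$ has symbol $\widetilde S$, which is $H$-invariant.
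\end{proof}

\section{Density of intertwining Toeplitz operators}\label{sec:density}
Fix $\lambda>p-1$. The kernel $Z$ of $\widetilde G\to G$ acts on $\cH_\lambda$ by a unitary character $\chi$. Hence $(h,t)\mapsto t\pi_\lambda(h)$ defines a unitary representation $\pi$ of
\[
\widehat H=(\widetilde H\times\T)/\{(\zeta,\chi(\zeta)^{-1}):\zeta\in Z\},
\]
whose commutant is $\cM_\lambda$. The group $\widehat H$ is an extension of $H$ by $\T$, so it still acts properly on $D$. We give it a left Haar measure, and for $z\in D$ and $f\in\cH_\lambda$ we set
\[
(C_zf)(h)=\langle f,\pi(h)k_z\rangle=(\pi(h)^{-1}f)(z),\qquad h\in\widehat H.
\]

\begin{lemma}\label{lem:Cz}
Each $C_z$ is a bounded operator $\cH_\lambda\to L^2(\widehat H)$ that intertwines $\pi$ with the left regular representation. The map $z\mapsto C_z$ is holomorphic in norm. The composition of $C_z$ with the right translation by $h\in\widehat H$ is a scalar multiple of $C_{hz}$.
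\end{lemma}
\begin{proof}
Let $d$ be the Bergman distance. The mean value inequality at $0$, transported by $G$, gives a constant $C$ such that
\[
|\langle f,e_z\rangle|^2\leq C\int_{d(z,w)<1}|\langle f,e_w\rangle|^2d\iota(w)
\]
for all $f$ and $z$. For fixed $w$, the set $\{h:d(hz,w)<1\}$ lies in a left translate of $\{h:d(hz,z)\leq2\}$. By properness, the measure of the latter set is bounded locally uniformly in $z$. Replacing $z$ by $hz$ above and integrating over $\widehat H$, we find that $\|C_z\|$ is locally bounded. Since $\langle C_zf,F\rangle$ is holomorphic in $z$ for $F\in C_c(\widehat H)$, the map $z\mapsto C_z$ is holomorphic in norm. The other claims follow from the definition and from $\pi(h)k_z\in\C k_{hz}$.
\end{proof}

For compact $H$ the next result is \cite[Proposition~6.2]{DOQ}.

\begin{theorem}\label{thm:density}
For every closed subgroup $H$ and every $\lambda>p-1$, the space $\{T^{(\lambda)}_\varphi:\varphi\in\cA^H\}$ is ultraweakly dense, and hence strongly dense, in $\cM_\lambda$.
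\end{theorem}
\begin{proof}
For $\psi\in C_c(D)$ put $\psi^H(w)=\int_{\widehat H}\psi(h^{-1}w)\,dh$. This function is $H$-invariant. It is bounded, because the integrand is supported in a left translate of a fixed compact set. By \eqref{eq:toeplitz} and Fubini's theorem,
\[
T^{(\lambda)}_{\psi^H}=\int_D\psi(z)\,C_z^*C_z\,d\mu_\lambda(z).
\]
Let $\cV$ be the ultraweak closure of the span of the operators $C_w^*C_z$. If an ultraweakly continuous functional $\phi$ vanishes on every $T^{(\lambda)}_{\psi^H}$, then $\phi(C_z^*C_z)=0$ for all $z$. As $\phi(C_w^*C_z)$ is holomorphic in $z$ and anti-holomorphic in $w$, it follows that $\phi$ vanishes on $\cV$. So it suffices to prove that $\cM_\lambda\subset\cV$.

Let $S\in\cM_\lambda$. The operator $C_zSC_w^*$ commutes with the left regular representation. By the commutation theorem \cite[Chapter~VII, \S3]{Takesaki}, it is an ultraweak limit of linear combinations of right translations. The last claim of Lemma~\ref{lem:Cz} then gives
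\[
(C_u^*C_z)\,S\,(C_w^*C_v)\in\cV
\]
for all $u,v,z,w\in D$. By the separate continuity of the product, $\cV S\cV\subset\cV$. Taking $S=I$ we see that $\cV$ is an ultraweakly closed $*$-algebra. It is nondegenerate, since $C_zf$ is a continuous function whose value at the identity is $f(z)$. Therefore $I\in\cV$, and so $S\in\cV$.
\end{proof}

Since commutativity passes to the ultraweak closure, we obtain the following.

\begin{corollary}\label{cor:converse}
For every closed subgroup $H$ and every $\lambda>p-1$, the algebra $\cT^{(\lambda)}(\cA^H)$ is commutative if and only if $\pi_\lambda|_{\widetilde H}$ is multiplicity-free.
\end{corollary}

\section{Multiplicity-free restrictions: independence of the weight}\label{sec:weight}
To compare different weights we realize all of them on one Banach space. Define
\[
\kappa(z,w)=\frac{\Delta(z,z)^{1/2}\Delta(w,w)^{1/2}}{|\Delta(z,w)|},\qquad
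\theta(z,w)=\operatorname{Im}\log\Delta(z,w),
\]
\[
A(z,u,w)=\theta(z,u)+\theta(u,w)+\theta(w,z).
\]
By \eqref{eq:transf}, both $\kappa$ and $A$ are $G$-invariant. Moreover, $0<\kappa\leq1$ and $\theta$ is antisymmetric. The two facts in the next lemma are known; the first is the boundedness of the K\"ahler cocycle (compare \cite{DT}).

\begin{lemma}\label{lem:bounds}
We have $|A|\leq3\pi r/2$. For every $s>p-1$, the kernel $\kappa^s$ defines a bounded operator on $L^2(D,\iota)$.
\end{lemma}
\begin{proof}
The polynomial $\zeta\mapsto\Delta(\zeta z,w)$ has degree at most $r$, equals $1$ at $0$ and has no zeros for $|\zeta|\leq1$. Hence it equals $\prod_{i=1}^r(1-\zeta\beta_i)$ with $|\beta_i|<1$, and so $|\theta|\leq\pi r/2$.

The kernel $\kappa^s$ acts as the convolution with $g\mapsto\Delta(g0,g0)^{s/2}$. This function lies in $L^q(G)$ when $sq/2>p-1$, and thus for some $q\in[1,2)$. By the Kunze--Stein phenomenon \cite{Cowling}, convolution with an element of $L^q(G)$, $1\leq q<2$, is bounded on $L^2(G)$.
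\end{proof}

Let $\fB$ be the space of measurable kernels $x$ on $D\times D$, modulo null sets, which are invariant under the diagonal action of $H$ and for which $|x|$ is the kernel of a bounded operator on $L^2(D,\iota)$. We let $\|x\|$ be the norm of that operator. By monotone convergence, absolutely summable series converge, so $\fB$ is a Banach space. For $\lambda\in\R$ we define
\[
(x*_\lambda y)(z,w)=\int_Dx(z,u)\,y(u,w)\,e^{-i\lambda A(z,u,w)}\,d\iota(u).
\]
Then $\|x*_\lambda y\|\leq\|x\|\|y\|$. Since $A$ is bounded, expanding the exponential shows that $\lambda\mapsto *_\lambda$ is real analytic for the norm of bilinear maps.

Let $\Op_\lambda(x)$ be the operator on $L^2(D,\iota)$ with kernel $xe^{-i\lambda\theta}$. The map $\Op_\lambda$ is injective and contractive, and
\[
\Op_\lambda(x*_\lambda y)=\Op_\lambda(x)\Op_\lambda(y).
\]
In particular, $(\fB,*_\lambda)$ is a Banach algebra.

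For $\lambda>p-1$ we identify $L^2(D,\mu_\lambda)$ with $L^2(D,\iota)$ through the multiplication by $c_\lambda^{1/2}\Delta(z,z)^{\lambda/2}$. Then $B_\lambda=\Op_\lambda(b_\lambda)$, where $b_\lambda=c_\lambda\kappa^\lambda$ belongs to $\fB$ by Lemma~\ref{lem:bounds}. Consider the idempotent operator and the closed subalgebra
\[
E_\lambda x=b_\lambda*_\lambda x*_\lambda b_\lambda,\qquad\fB_\lambda=E_\lambda\fB\subset(\fB,*_\lambda).
\]

\begin{lemma}\label{lem:corner}
The map $\lambda\mapsto E_\lambda$ is real analytic in norm on $(p-1,\infty)$. For each $\lambda>p-1$, the map $\Op_\lambda$ is an injective continuous homomorphism of $\fB_\lambda$ into $\cM_\lambda$, and its image contains $T^{(\lambda)}_\varphi$ for every $\varphi\in\cA^H$.
\end{lemma}
\begin{proof}
If $p-1<s<\lambda$, then $\kappa^\lambda|\log\kappa|^k/k!\leq(\lambda-s)^{-k}\kappa^s$. Hence the Taylor series of $\kappa^\lambda$ in $\lambda$ converges in $\fB$ near every point. The constant $c_\lambda$ is also real analytic, and the first claim follows.

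Under our identification, $\pi_\lambda(g)^{-1}$ is the restriction of $F\mapsto e^{i\lambda\alpha_g}\,F\circ g$, where $\alpha_g=p^{-1}\operatorname{Im}\log j(g,\cdot)$. By \eqref{eq:transf} we have $\theta(gz,gw)=\theta(z,w)+\alpha_g(z)-\alpha_g(w)$. Thus $\Op_\lambda(x)$ commutes with these operators for $g\in\widetilde H$, and $\Op_\lambda(E_\lambda x)=B_\lambda\Op_\lambda(x)B_\lambda$ is an element of $\cM_\lambda$. The kernel $x(z,w)=\varphi(z)b_\lambda(z,w)$ yields $T^{(\lambda)}_\varphi$.
\end{proof}

We recall the Singer--Wermer theorem \cite{SW}: a bounded derivation of a commutative Banach algebra takes its values in the radical.

\begin{theorem}\label{thm:weight}
If $\pi_{\lambda_0}|_{\widetilde H}$ is multiplicity-free for one $\lambda_0>p-1$, then $\pi_\lambda|_{\widetilde H}$ is multiplicity-free for every $\lambda>p-1$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:corner}, the algebra $\fB_{\lambda_0}$ is commutative. It is also semisimple. Indeed, an element of its radical is mapped to a quasinilpotent element of the commutative $C^*$-algebra $\cM_{\lambda_0}$, and such an element is zero.

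Fix $x\in\fB$ and define bounded operators $\delta_\lambda$ on $\fB$ by
\[
\delta_\lambda y=E_\lambda x*_\lambda E_\lambda y-E_\lambda y*_\lambda E_\lambda x.
\]
They depend real analytically on $\lambda\in(p-1,\infty)$. They satisfy $\delta_\lambda=E_\lambda\delta_\lambda E_\lambda$ and
\[
\delta_\lambda(E_\lambda y*_\lambda E_\lambda y')=\delta_\lambda y*_\lambda E_\lambda y'+E_\lambda y*_\lambda\delta_\lambda y'.
\]
Suppose that $\delta_\lambda$ is not identically zero. Then for some $k\geq0$ the norm limit
\[
\delta=\lim_{\lambda\to\lambda_0}(\lambda-\lambda_0)^{-k}\delta_\lambda
\]
exists and is nonzero. Divide the two identities above by $(\lambda-\lambda_0)^k$ and let $\lambda\to\lambda_0$. The first gives $\delta=E_{\lambda_0}\delta E_{\lambda_0}$. The second then shows that $\delta$ restricts to a nonzero bounded derivation of $\fB_{\lambda_0}$. This contradicts the Singer--Wermer theorem.

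Hence $\fB_\lambda$ is commutative for every $\lambda>p-1$. The result now follows from Lemma~\ref{lem:corner} and Corollary~\ref{cor:converse}.
\end{proof}

\begin{remark}
The boundedness of $A$ is essential. On the Fock space over $\C$ with weight $e^{-\lambda|z|^2}$, the Weyl translations by a lattice of covolume $\pi/\lambda$ generate a maximal Abelian algebra, as the Zak transform shows. So the periodic symbols give commuting Toeplitz operators for this particular weight, although they do not for large weights.
\end{remark}

\section{Coisotropic actions and the moment map}\label{sec:moment}
For $\xi\in\fg$ let $X_\xi$ be the holomorphic vector field that generates $z\mapsto\exp(-t\xi)z$. Its coefficients are polynomials, and $d\pi_\lambda(\xi)=X_\xi+\frac\lambda p\operatorname{div}X_\xi$. Therefore
\begin{equation}\label{eq:J}
d\pi_\lambda(\xi)k_w=i\lambda J_\xi(\cdot,w)k_w,\qquad
iJ_\xi(z,w)=\tfrac1p\operatorname{div}X_\xi(z)-X_\xi\log\Delta(z,w),
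\end{equation}
where $X_\xi$ acts on the variable $z$. The functions $J_\xi(z,z)$ are real and define a $G$-equivariant map $J^G:D\to\fg^*$. Since $J^G(0)$ is nonzero and fixed by $K$, this map identifies $D$ with a coadjoint orbit. The resulting invariant symplectic form
\[
\omega(\xi\cdot z,\eta\cdot z)=\langle J^G(z),[\xi,\eta]\rangle
\]
is a nonzero multiple of the K\"ahler form of the Bergman metric. The \textbf{moment map} of $H$ is $J=J^G|_\fh:D\to\fh^*$. It satisfies $d\langle J,\xi\rangle=\omega(\xi\cdot z,\cdot)$ at $z$.

The orbit through $z$ is \textbf{coisotropic} if its tangent space $\fh\cdot z$ contains its $\omega$-orthogonal complement $(\fh\cdot z)^\omega$. We say that $H$ \textbf{acts coisotropically} if this holds for all $z$ in some nonempty open set.

A point $z$ is called \textbf{principal} if its isotropy group $H_z$ acts trivially on $T_zD/\fh\cdot z$. Since the action is proper, the principal points form an open dense set. Each of them has an invariant neighborhood equivariantly diffeomorphic to $H/H_z\times\R^d$, where $d$ is the codimension of its orbit (see \cite[Chapter~2]{DK}).

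We write $\fh_z$ and $\fh_\sigma$ for the isotropy algebras of $z\in D$ and $\sigma\in\fh^*$. The formula for $\omega$ gives $\fh\cdot z\cap(\fh\cdot z)^\omega=\fh_{J(z)}\cdot z$. Also, $(\fh\cdot z)^\omega$ is dual to $T_zD/\fh\cdot z$. Hence, if $z$ is principal and its orbit is coisotropic, then
\begin{equation}\label{eq:trivial}
\fh_{J(z)}/\fh_z\ \text{ is a trivial $H_z$-module of dimension } d.
\end{equation}

A smooth function on an open subset of $\fh^*$ is a \textbf{Casimir} if it is annihilated by the vector fields of the coadjoint action. The next result says that the local invariants of a coisotropic action come from Casimirs. The point is that these are defined on a full neighborhood in $\fh^*$, and not only on the image of $J$.

\begin{proposition}\label{prop:casimir}
Let $x$ be a principal point such that all orbits near $x$ are coisotropic, of codimension $d$, and let $\nu=J(x)$. Then there are Casimirs $f_1,\dots,f_d$, defined near $\nu$ and vanishing at $\nu$, such that the functions $f_i\circ J$ have linearly independent differentials at $x$.
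\end{proposition}
\begin{proof}
Let $L$ be the identity component of $H_x$ and $T$ a maximal torus of $L$, with Lie algebras $\fl$ and $\ft$. The Killing form of $\fg$ is negative definite on $\fl$. Hence $\fh=\fl\oplus\fl^\perp$, where $\fl^\perp$ is the orthogonal complement in $\fh$. Put $\fm=\fh_\nu\cap\fl^\perp$. By \eqref{eq:trivial}, $\fm$ has dimension $d$ and $L$ acts trivially on it. Choose an $L$-invariant complement $\fq$ of $\fm$ in $\fl^\perp$, so that
\[
\fh=\fl\oplus\fm\oplus\fq,\qquad\fh_\nu=\fl\oplus\fm.
\]
Let $\fq^0\subset\fh^*$ be the annihilator of $\fq$ and let $\Sigma=\nu+\fq^0$. For $\sigma$ near $\nu$ the form $\sigma([\cdot,\cdot])$ is nondegenerate on $\fq$. In particular,
\begin{equation}\label{eq:transv}
\fh_\sigma\cap\fq=0,\qquad\fh^*=\fq\cdot\sigma\oplus\fq^0.
\end{equation}

We first claim that $\dim(\fh_\sigma\cap\fl^\perp)\geq d$ for all $\sigma\in\Sigma$ near $\nu$. Let $\fc$ be the space of $T$-fixed vectors in $\fl^\perp$. Then $\fh^T=\ft\oplus\fc$, and $[\fc,\fc]\subset\fc$ by the invariance of the Killing form. If $\sigma\in\fh^*$ is fixed by $T$ and $\xi\in\fh^T$, the functional $\sigma([\xi,\cdot])$ is $T$-invariant, so it vanishes as soon as it vanishes on $\fh^T$. Therefore
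\[
(\fh_\sigma)^T=\ft\oplus\fc_\sigma,\qquad\fc_\sigma=\{\xi\in\fc:\sigma([\xi,\fc])=0\},
\]
and $\fc_\sigma$ depends only on $\sigma|_\fc$.

Let $Y$ be the fixed point set of $T$ in $D$, which is a complex and hence symplectic submanifold. For $y\in Y$ near $x$, the algebra $\fh_y$ is conjugate to $\fl$ and contains $\ft$, so $(\fh_y)^T=\ft$. By \eqref{eq:trivial} we get $\dim(\fh_{J(y)})^T=\dim\ft+d$, that is, $\dim\fc_{J(y)}=d$. On the other hand, $\xi\mapsto\xi\cdot x$ maps $\fc$ injectively into $T_xY$. Thus $y\mapsto J(y)|_\fc$ is a submersion $Y\to\fc^*$ at $x$. We conclude that $\dim\fc_\sigma=d$ whenever $\sigma|_\fc$ is near $\nu|_\fc$.

Now write $\sigma\in\Sigma$ as $\nu+\alpha+\beta$, with $\alpha\in\fl^*$ and $\beta\in\fm^*$ extended by zero on the other summands. The group $L$ fixes $\nu$ and $\beta$ and preserves $\fl^\perp$. After conjugating by $L$ we may therefore assume that $\alpha$, and hence $\sigma$, is fixed by $T$. Since $\sigma|_\fc=(\nu+\beta)|_\fc$ is near $\nu|_\fc$, the space $\fh_\sigma\cap\fl^\perp$ contains the $d$-dimensional space $\fc_\sigma$. This proves the claim.

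By the claim and \eqref{eq:transv}, for $\sigma\in\Sigma$ near $\nu$ every $\eta\in\fm$ is congruent modulo $\fq$ to an element of $\fh_\sigma$. The functionals in $\fh\cdot\sigma$ vanish on $\fh_\sigma$. Hence
\begin{equation}\label{eq:kills}
v(\eta)=0\quad\text{for all }v\in\fq^0\cap\fh\cdot\sigma\text{ and }\eta\in\fm.
\end{equation}
The map $\Psi(\xi,\sigma)=\Ad^*(\exp\xi)\sigma$ from $\fq\times\Sigma$ to $\fh^*$ is a diffeomorphism near $(0,\nu)$. For $\eta\in\fm$ define $f_\eta$ near $\nu$ by
\[
f_\eta(\Psi(\xi,\sigma))=(\sigma-\nu)(\eta).
\]
The differential of $\Psi$ at $(\xi,\sigma)$ maps $\fq\oplus(\fq^0\cap\fh\cdot\sigma)$ into the tangent space of the coadjoint orbit. By \eqref{eq:transv} the two spaces have the same dimension, so it maps onto it. Then \eqref{eq:kills} shows that $f_\eta$ is a Casimir.

Finally, $df_\eta(\nu)=\eta$, so the differential of $f_\eta\circ J$ at $x$ is $\omega(\eta\cdot x,\cdot)$. As $\fm\cap\fl=0$, it is enough to let $\eta$ run through a basis of $\fm$.
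\end{proof}

\section{Multiplicity-free restrictions: coisotropic case}\label{sec:coisotropic}
Let $\cR=\C[[z,\overline w,\hbar]]$ be the ring of formal power series. We assign weight $1$ to the coordinates of $z$ and $\overline w$ and weight $2$ to $\hbar$, and we use the topology defined by the weighted order. The diagonal action on $D\times D$ makes $\fh$ act on $\cR$ by continuous derivations. By setting $w=z$, we identify $\cR/\hbar\cR$ with the ring of Taylor series at $0$ of smooth functions on $D$.

We view the elements of $\fh$ as linear functions on $\fh^*$. For $\xi\in\fh$ put $P_\xi=J_\xi-i\hbar X_\xi$. We define a linear map $Q$ on the complex polynomials on $\fh^*$ by
\[
Q(\xi_1\cdots\xi_k)=\frac1{k!}\sum_{\tau\in S_k}P_{\xi_{\tau(1)}}\cdots P_{\xi_{\tau(k)}}1.
\]
By \eqref{eq:J}, for $\hbar=1/\lambda$ we have $-i\hbar\,d\pi_\lambda(\xi)(uk_w)=(P_\xi u)k_w$. So for $\hbar=1/\lambda$ the function $Q(f)$ is the covariant symbol of $d\pi_\lambda(v)$, where $v\in U(\fh^\C)$ is the symmetrization of $f(-i\hbar\,\cdot)$. Since symmetrization is equivariant and $Q(f)$ is a polynomial in $\hbar$, the map $Q$ is $\fh$-equivariant. It also satisfies $Q(f)\equiv f\circ J$ modulo $\hbar$. Taking Taylor series at $(0,0)$, we regard $Q(f)$ as an element of $\cR$.

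\begin{lemma}\label{lem:closure}
Suppose that $0$ is a principal point and that all orbits near $0$ are coisotropic. Then every element of $\cR$ annihilated by $\fh$ lies in the closure of the $\C[\hbar]$-span of the elements $Q(f)$.
\end{lemma}
\begin{proof}
Let $\nu=J(0)$. The operator $P_\xi-\nu(\xi)$ raises the weighted order by at least one. Moreover, $Q$ maps $\prod_i(\xi_i-\nu(\xi_i))$ to the symmetrized product of the operators $P_{\xi_i}-\nu(\xi_i)$ applied to $1$. Hence $Q$ extends continuously to the formal power series at $\nu$. The extension is still $\fh$-equivariant and satisfies $Q(f)\equiv f\circ J$ modulo $\hbar$.

Let $f_1,\dots,f_d$ be given by Proposition~\ref{prop:casimir}. Near $0$ the orbits are the level sets of the submersion $(f_i\circ J)_i$. So every Taylor series at $0$ annihilated by $\fh$ is a formal power series in the $f_i\circ J$. In other words, it equals $g\circ J$ for some formal power series $g$ at $\nu$ annihilated by $\fh$.

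If $u\in\cR$ is annihilated by $\fh$, we can therefore find such a series $g_0$ with $u=Q(g_0)+\hbar u_1$. Then $u_1$ is again annihilated by $\fh$. By iteration we get $u=\sum_{k\geq0}\hbar^kQ(g_k)$, and each $g_k$ is a limit of polynomials.
\end{proof}

The next lemma will convert formal identities into actual ones. It is a uniqueness theorem of a classical type for factorial series. We expand $1/(\lambda)_\bm$ in powers of $\hbar=1/\lambda$, and we note that this expansion starts with $\hbar^{|\bm|}$.

\begin{lemma}\label{lem:factorial}
Let $\lambda_0\in\cW$ and let $\gamma_\bm$ be complex numbers, indexed by the partitions with $(\lambda_0)_\bm\neq0$, such that $C=\sum|\gamma_\bm|/(\lambda_0)_\bm$ is finite. If $\sum\gamma_\bm/(\lambda)_\bm$ vanishes as a formal power series in $1/\lambda$, then $\sum\gamma_\bm/(\lambda_0)_\bm=0$.
\end{lemma}
\begin{proof}
To the box $s=(i,l)$ of a partition we attach the factor $\epsilon_s=\lambda_0-(i-1)\frac a2+l-1$, which is positive for the partitions considered. Put
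\[
F(\zeta)=\sum_\bm\frac{\gamma_\bm}{(\lambda_0+\zeta)_\bm}=\sum_\bm\frac{\gamma_\bm}{(\lambda_0)_\bm}\prod_{s\in\bm}\frac{\epsilon_s}{\zeta+\epsilon_s}.
\]
For $\operatorname{Re}\zeta\geq0$ each factor in the product has modulus at most $1$. So $F$ is bounded and continuous on the closed right half-plane, and holomorphic in its interior.

Fix $k\geq1$ and let $\rho=\lambda_0+k$. Then $\epsilon_s\leq\rho$ for every box of a partition with at most $k$ boxes. Let $F_k$ be the part of the sum with $|\bm|<k$. This rational function is holomorphic and bounded by $C$ on $|\zeta|\geq2\rho$. By hypothesis it vanishes to order at least $k$ at infinity. The maximum principle gives
\[
|F_k(\zeta)|\leq C(2\rho/|\zeta|)^k\qquad\text{for }|\zeta|\geq2\rho.
\]
Every partition with $|\bm|\geq k$ contains one with exactly $k$ boxes, and so
\[
|F(\zeta)-F_k(\zeta)|\leq C(\rho/|\zeta|)^k\qquad\text{for }\operatorname{Re}\zeta\geq0.
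\]
Thus $|F(\zeta)|\leq2C\,2^{-k}$ when $\operatorname{Re}\zeta\geq0$ and $|\zeta|\geq4(\lambda_0+k)$. As $k$ is arbitrary, $F$ decays exponentially on the imaginary axis. But a nonzero bounded holomorphic function on the half-plane satisfies $\int\log|F(iy)|\,(1+y^2)^{-1}dy>-\infty$. Hence $F$ vanishes identically, and in particular $F(0)=0$.
\end{proof}

\begin{theorem}\label{thm:coisotropic}
If $H$ acts coisotropically on $D$, then $\pi_\lambda|_{\widetilde H}$ is multiplicity-free for every $\lambda\in\cW$.
\end{theorem}
\begin{proof}
Let $\lambda_0\in\cW$ and $S,T\in\cM_{\lambda_0}$. There is a nonempty open set of principal points with coisotropic orbits. It suffices to prove that the covariant symbol of $[S,T]$ vanishes at $(x,x)$ for every $x$ in this set. Conjugating $H$, $S$ and $T$ by an element of $\widetilde G$, we may assume that $x=0$. We then have to prove that $\langle[S,T]1,1\rangle_{\lambda_0}=0$.

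For $u\in\C[[z,\overline w]]$ define
\[
\gamma_\bm(u)=\big(u(\cdot,0)\,\big|\,\widetilde S^{\,*}(\cdot,0)\big)_\bm-\big(\widetilde S(\cdot,0)\,\big|\,u^*(\cdot,0)\big)_\bm,
\qquad
\Lambda(u)=\sum_\bm\frac{\gamma_\bm(u)}{(1/\hbar)_\bm}\in\C[[\hbar]].
\]
The map $\Lambda$ is linear, and it sends a monomial of degree $k$ into $\hbar^k\C[[\hbar]]$. So it extends to a continuous $\C[[\hbar]]$-linear map $\Lambda:\cR\to\C[[\hbar]]$.

We claim that $\Lambda(Q(f))=0$ for every polynomial $f$. Let $\lambda$ be large, let $S_\lambda$ be given by Lemma~\ref{lem:raise}, and let $v\in U(\fh^\C)$ be such that $d\pi_\lambda(v)$ has symbol $Q(f)$ for $\hbar=1/\lambda$. Denote by $v^*$ the formal adjoint of $v$. Since $S_\lambda$ commutes with $\pi_\lambda(\widetilde H)$ and $1$ is a smooth vector,
\[
\langle d\pi_\lambda(v)1,S_\lambda^*1\rangle_\lambda-\langle S_\lambda1,d\pi_\lambda(v^*)1\rangle_\lambda=0.
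\]
Here $d\pi_\lambda(v)1=Q(f)(\cdot,0)$ and $d\pi_\lambda(v^*)1=Q(f)^*(\cdot,0)$ are polynomials in $z$ and $\hbar$. By \eqref{eq:FK}, the left-hand side is therefore a finite sum. It is a rational function of $\lambda$ whose expansion at infinity is $\Lambda(Q(f))$. As it vanishes for all large $\lambda$, the claim follows.

The Taylor series of $\widetilde T$ is annihilated by $\fh$. Hence the claim and Lemma~\ref{lem:closure} give $\Lambda(\widetilde T)=0$. Since $S1$ and $S^*1$ belong to $\cH_{\lambda_0}$, we have $\gamma_\bm(\widetilde T)=0$ whenever $(\lambda_0)_\bm=0$. By \eqref{eq:FK},
\[
\langle[S,T]1,1\rangle_{\lambda_0}=\langle T1,S^*1\rangle_{\lambda_0}-\langle S1,T^*1\rangle_{\lambda_0}=\sum_{(\lambda_0)_\bm\neq0}\frac{\gamma_\bm(\widetilde T)}{(\lambda_0)_\bm},
\]
and the series converges absolutely by the Cauchy--Schwarz inequality. Its sum is zero by Lemma~\ref{lem:factorial}.
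\end{proof}

\section{Commuting Toeplitz operators: closed subgroup case}\label{sec:main}
The last implication that we need is the usual correspondence principle. We include a proof because invariant symbols need not have compact support.

\begin{proposition}\label{prop:semiclassical}
If $\cT^{(\lambda)}(\cA^H)$ is commutative for arbitrarily large $\lambda$, then the orbit of every principal point is coisotropic.
\end{proposition}
\begin{proof}
Let $\varphi,\psi\in\cA^H$ be real and smooth. We claim that their Poisson bracket vanishes. After conjugating $H$ and subtracting constants, it is enough to prove this at $0$ and to assume $\varphi(0)=\psi(0)=0$.

We have $\varphi=\ell_\varphi+\overline{\ell_\varphi}+O(|z|^2)$ uniformly on $D$, where $\ell_\varphi$ is complex linear. By circular symmetry $B_\lambda\overline{\ell_\varphi}=0$. By \eqref{eq:FK}, $\int|z|^4d\mu_\lambda=\sum_{i,l}\|z_iz_l\|_\lambda^2=O(\lambda^{-2})$. Hence $\|T^{(\lambda)}_\varphi1-\ell_\varphi\|_\lambda=O(\lambda^{-1})$, and similarly for $\psi$. Using \eqref{eq:FK} again we get
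\[
\big\langle[T^{(\lambda)}_\varphi,T^{(\lambda)}_\psi]1,1\big\rangle_\lambda=\frac{2i}\lambda\operatorname{Im}(\ell_\psi|\ell_\varphi)+O(\lambda^{-3/2}),
\]
where $(\cdot|\cdot)$ is the Fischer product. Thus $\operatorname{Im}(\ell_\psi|\ell_\varphi)=0$. This quantity is a fixed nonzero multiple of $\{\varphi,\psi\}(0)$, which proves the claim.

At a principal point $z$, the local model $H/H_z\times\R^d$ shows that the differentials of the real smooth elements of $\cA^H$ span the annihilator of $\fh\cdot z$. So $(\fh\cdot z)^\omega$ is isotropic, which means that $\fh\cdot z$ is coisotropic.
\end{proof}

We can now characterize the subgroups whose invariant symbols give commuting Toeplitz operators.

\begin{theorem}\label{thm:main}
For every closed subgroup $H$ of $G$, the following conditions are equivalent.
\begin{enumerate}
\item The $C^*$-algebra $\cT^{(\lambda)}(\cA^H)$ is commutative for some $\lambda>p-1$.
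\item The $C^*$-algebra $\cT^{(\lambda)}(\cA^H)$ is commutative for every $\lambda>p-1$.
\item The restriction $\pi_\lambda|_{\widetilde H}$ is multiplicity-free for some $\lambda>p-1$.
\item The restriction $\pi_\lambda|_{\widetilde H}$ is multiplicity-free for every $\lambda\in\cW$.
\item The group $H$ acts coisotropically on $D$.
\end{enumerate}
When they hold, the orbit of every principal point is coisotropic.
\end{theorem}
\begin{proof}
Condition (1) implies (3) by Corollary~\ref{cor:converse}, and (3) implies (2) by Theorem~\ref{thm:weight}. By Proposition~\ref{prop:semiclassical}, (2) implies the last assertion and hence (5). Condition (5) implies (4) by Theorem~\ref{thm:coisotropic}. Finally, (4) implies (1) because $\cT^{(\lambda)}(\cA^H)\subset\cM_\lambda$.
\end{proof}

\begin{remark}
The range $\lambda>p-1$ in (3) cannot be enlarged to include $p-1$. The representation $\pi_{p-1}$ is irreducible and unitary, factors through a finite cover of $G$, and is not square integrable. By a theorem of Cowling and Steger \cite{CS}, such a representation remains irreducible on every lattice. However, a lattice does not act coisotropically.
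\end{remark}

Recall that the index $\ind\fh$ is the minimum of $\dim\fh_\sigma$ over $\sigma\in\fh^*$.

\begin{corollary}\label{cor:criteria}
Let $\lambda>p-1$. The commutativity of $\cT^{(\lambda)}(\cA^H)$ depends only on the subalgebra $\fh$ of $\fg$, and it requires $\dim H\geq n$. In particular, it fails for every discrete subgroup. Furthermore, the following hold.
\begin{enumerate}
\item If some orbit has codimension at most one, then $\cT^{(\lambda)}(\cA^H)$ is commutative.
\item If $\fh$ is Abelian, then $\cT^{(\lambda)}(\cA^H)$ is commutative if and only if some orbit has dimension $n$.
\item If some isotropy group is finite, then $\cT^{(\lambda)}(\cA^H)$ is commutative if and only if $\dim\fh+\ind\fh=2n$.
\end{enumerate}
\end{corollary}
\begin{proof}
Coisotropy only involves the spaces $\fh\cdot z$, and coisotropic subspaces have dimension at least $n$. The dimension of the orbits is lower semicontinuous. Then (1) holds because hyperplanes are coisotropic, and (2) holds because the orbits of an Abelian algebra are isotropic by the formula for $\omega$.

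In (3), $J$ is a submersion on the open set where $\fh_z=0$. So at its generic points the radical $\fh_{J(z)}\cdot z$ of $\omega$ on $\fh\cdot z$ has dimension $\ind\fh$. The orbit is coisotropic exactly when this number equals its codimension $2n-\dim\fh$.
\end{proof}

\begin{example}
Let $\mathfrak a\oplus\mathfrak n$ be the solvable part of an Iwasawa decomposition of $\fg$. Replace one simple root space in $\mathfrak n$ by any of its hyperplanes. The result is a subalgebra of codimension one in $\mathfrak a\oplus\mathfrak n$, and the orbits of the corresponding closed solvable subgroup are real hypersurfaces. By Corollary~\ref{cor:criteria}, its invariant symbols give commuting Toeplitz operators for all weights. This construction applies to every irreducible domain, including the exceptional ones.
\end{example}

For reductive subgroups the criterion can be read on the compact dual $X$ of $D$, which is a flag variety of $G^\C$. We use the following theorem from \cite{HW}. A Hamiltonian action of a compact connected group by holomorphic isometries of a compact connected K\"ahler manifold is coisotropic if and only if it is spherical, that is, a Borel subgroup of the complexified group has an open orbit.

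\begin{corollary}\label{cor:reductive}
Suppose that $\fh^\C$ is the Lie algebra of a connected reductive algebraic subgroup $H^\C$ of $G^\C$. Then the conditions of Theorem~\ref{thm:main} hold if and only if $X$ is a spherical $H^\C$-variety.
\end{corollary}
\begin{proof}
Let $O\subset(\fg^\C)^*$ be the $G^\C$-orbit of $J^G(0)$. For $y\in O$, let $\rho_1(y)$ be the complex dimension of $\fh^\C\cdot y$ and $\rho_2(y)$ the rank of $y([\cdot,\cdot])$ on $\fh^\C$. The space $\fh^\C\cdot y$ is coisotropic if and only if $2\rho_1(y)-\rho_2(y)=2n$. Both functions are constant on a nonempty Zariski open subset of $O$.

Let $H_u$ be a maximal compact subgroup of $H^\C$ and let $U\supset H_u$ be a compact real form of $G^\C$. Since $J^G(0)$ is elliptic and the compact real forms are conjugate, $O$ contains a coadjoint orbit of $U$. This orbit is $X$ with a multiple of its invariant K\"ahler form. Both $D$ and $X$ are totally real submanifolds of $O$ of maximal dimension, so they meet the Zariski open set above in dense subsets. On them, $\rho_1$ and $\rho_2$ equal the corresponding real invariants for $H$ and $H_u$, respectively. Hence $H$ acts coisotropically on $D$ if and only if $H_u$ acts coisotropically on $X$, and the theorem quoted above applies.
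\end{proof}

Spherical actions on the flag varieties of the classical groups were classified by Avdeev and Petukhov \cite{AP1,AP2}. For the classical domains, Corollary~\ref{cor:reductive} reduces the case of reductive algebraic subgroups to their lists.

\end{document}
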